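\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\renewcommand{\phi}{\varphi}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Corollary B}
\newtheorem*{mainC}{Theorem C}
\newtheorem*{mainD}{Theorem D}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\down}{{\downarrow}}
\newcommand{\hook}{\chi_{\rm hook}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}

\title[Irreducible tensor products and basic spin modules]{Irreducible tensor products,\\ 2-projective characters,\\ and the basic spin modules of alternating groups}
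\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in characteristic 2, the tensor product of a basic spin module for $A_n$ with a non-trivial simple module is reducible, apart from one product for $A_5$. This completes the classification of irreducible tensor products for alternating groups. The proof replaces the unknown decomposition numbers by staircase, hook, and other explicit 2-projective characters.
\end{abstract}

\section{Introduction}

When is the tensor product of two simple modules, both of dimension greater than one, again simple? For symmetric and alternating groups this question belongs to the Aschbacher--Scott programme, since such a product places the group inside a tensor product subgroup of a classical group. It has been answered for $S_n$ in all characteristics, and for $A_n$ in all cases but one.

The missing case lies in characteristic 2. Let $F$ be an algebraically closed field of this characteristic. The simple $FS_n$-modules $D^\la$ are labelled by the strict partitions of $n$ (those with distinct parts). The \emph{basic spin module} is
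\[
B=B_n=D^{\beta_n},\qquad \beta_n=\bigl(\lceil \tfrac{n+1}2\rceil,\lfloor \tfrac{n-1}2\rfloor\bigr),
\]
and the simple summands of its restriction are the basic spin modules of $A_n$. Morotti \cite{M3} classified the irreducible tensor products for $A_n$ in which neither factor is basic spin, and left the remaining products open. In this paper we settle them.

\subsection{The last case of the classification}
For $S_n$, there is an infinite family of irreducible products with a basic spin factor (see Theorem \ref{thm:Mor}). For $A_n$, there is just one such product.

\begin{mainA}
Let $n\ge5$. Let $E$ be a basic spin $FA_n$-module and let $W$ be a non-trivial simple $FA_n$-module. Then $E\otimes W$ is simple if and only if $n=5$ and $E,W$ are the two non-isomorphic simple modules of dimension $2$.
\end{mainA}

Together with the main theorem of \cite{M3}, this gives the complete list.

\begin{mainB}
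Let $n\ge5$. A tensor product of two non-trivial simple $FA_n$-modules is simple if and only if it is the product for $A_5$ in Theorem A, or its factors are $D^{(n-1,1)}\down_{A_n}$ and a simple summand of $D^\la\down_{A_n}$, where
\[
\la=(x_1+2,x_1,x_2+2,x_2,\dots,x_k+2,x_k,1)
\]
is a strict partition of $n$ with all $x_i$ odd.
\end{mainB}

\subsection{Projective characters in place of decomposition numbers}
The Brauer characters $\phi^\la$ of the modules $D^\la$ are unknown. Bessenrodt and Bowman \cite[Sections 3, 4 and 8]{BB} showed that one can still learn about tensor products by pairing them with explicit virtual 2-projective characters. They used the staircase character $[\rho_k]$ and the sum $\hook$ of all hook characters, and applied this to classify the homogeneous symmetric and anti-symmetric Kronecker squares.

These two characters also appear in our study of products with $B$: $\hook$ is proportional to the Brauer character of $B\otimes B$, and both $[\rho_k]$ and $\hook$ are Schur $P$-functions. Pairing with all the $P$-functions separates $B\otimes D^\la$ into blocks. It also limits the 2-divisibility of every irreducible Brauer character. Below, $v$ is the 2-adic valuation and $\ell(\al)$ is the number of parts of $\al$.

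\begin{mainC}
For every strict partition $\nu$ of $n$ there is a partition $\al$ of $n$ into odd parts such that
\[
\ell(\al)-2\,v(\phi^\nu(\al))\ \ge\ \nu_1-\nu_2+\nu_3-\nu_4+\cdots .
\]
\end{mainC}

The values of $\phi^{\beta_n}$ are highly divisible by 2. Thus Theorem C leaves few possibilities for the label of an irreducible product.

\subsection{Staircases and Jucys--Murphy elements}
To control the other factor, we restrict it to a staircase module. This module is simple and projective, so we can compute with it in characteristic zero. Let $L=(1,n)+\dots+(n-1,n)$.

\begin{mainD}
Let $n\ge5$ and let $\la\ne\beta_n$ be a strict partition of $n$. The minimal polynomial of $L^2$ on $B\otimes D^\la$ has degree at least $\ell(\la)$.
\end{mainD}

On a simple module this degree is bounded above by Kleshchev's branching rules. Comparing the two bounds reduces Theorem A to a few cases in which $\la$ has at most four parts.

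\subsection{Existing literature on irreducible tensor products}
Characteristic zero was treated by Zisser \cite{Z} and Bessenrodt--Kleshchev \cite{BK1}. For $S_n$ in positive characteristic, Gow and Kleshchev \cite{GK} conjectured the answer, which was established in \cite{BK2,GJ,M1}. For $A_n$, characteristics greater than 5 were treated in \cite{BK3}, characteristic 5 in \cite{M2}, and characteristics 2 and 3 in \cite{M3}, apart from the basic spin case. In that case \cite{M3} gives necessary conditions, and we know of no later progress. The proof of Theorem A uses the theorem of \cite{M1}, but nothing from \cite{M3}.

Bounding the endomorphisms of restricted modules is the method of \cite{BK2,BK3,M1}, and Theorem D is in that spirit. Restriction to staircases appears in \cite{BaK}. Divided powers of $i$-restriction were applied to spin characters by Fayers \cite{F}.

\section{Preliminaries}

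\subsection{Partition combinatorics}
We write $\unrhd$ for the dominance order and $\rho_k=(k,\dots,2,1)$ for the staircase. The node $(r,c)$ has residue $c-r$ modulo 2. For a partition $\nu$, padded with zeros, we set
\[
\sigma_r(\nu)=(-1)^{\nu_r-r},\qquad t_k(\nu)=\sigma_1(\nu)+\dots+\sigma_k(\nu),\qquad a(\nu)=\nu_1-\nu_2+\nu_3-\cdots .
\]
The \emph{pairs} of $\nu$ are the $(\nu_{2j-1},\nu_{2j})$ with $\nu_{2j-1}>0$. The \emph{gap} of a pair is the difference of its entries, so $a(\nu)$ is the sum of the gaps. We let $d(\nu)$ be the number of nodes of residue 0 minus the number of residue 1. Then
\begin{equation}\label{eq:d}
d(\nu)=\tfrac12\,t_{2k}(\nu)\qquad\text{whenever }2k\ge\ell(\nu).
\end{equation}

Now let $\nu$ be strict. Each non-empty row has a removable node and an addable node, of opposite residues. The removable node in row $r$ has residue 0 if and only if $\sigma_r(\nu)=1$. Hence Kleshchev's \emph{normal} nodes of residue 0 lie in the rows $r\le\ell(\nu)$ at which the walk $0,t_1,t_2,\dots$ reaches a new maximum. Those of residue 1 lie in the rows at which it reaches a new minimum. Their numbers are
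\[
\eps_0(\nu)=\max_{0\le k\le\ell(\nu)}t_k(\nu),\qquad \eps_1(\nu)=\max_{0\le k\le\ell(\nu)}(-t_k(\nu)).
\]
The lowest normal node of residue $i$ is called \emph{good}. We set
\[
m(\nu)=\lceil\eps_0(\nu)/2\rceil+\lceil\eps_1(\nu)/2\rceil .
\]

\begin{lem}\label{lem:walk}
Let $\nu$ be strict.
\begin{enumerate}
\item We have $m(\nu)\le\lceil\ell(\nu)/2\rceil$.
\item Removing all normal nodes of residue $i$ lowers $a(\nu)$ by $1$ if $\eps_i(\nu)$ is odd, and leaves it unchanged otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\eps_0+\eps_1\le\ell(\nu)$, and this is strict if both terms are positive. This gives (1). The $j$th normal node of residue $i$ lies in a row $r$ with $t_r=\pm j$, so $r\equiv j \pmod 2$. This gives (2).
\end{proof}

\subsection{Representations of symmetric and alternating groups}
We refer to \cite{J} for background. We write $[\gamma]$ for the irreducible complex character and $M^\gamma$ for the Young permutation module labelled by $\gamma$. If $D^\nu$ is a composition factor of $M^\gamma$, or of the reduction of $[\gamma]$, then $\nu\unrhd\gamma$. Two partitions of $n$ lie in the same 2-block if and only if they have the same value of $d$, and we label the blocks by this value. On 2-regular classes we have
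\begin{equation}\label{eq:tri}
\phi^\la=[\la]+\sum b_\gamma[\gamma]\qquad(b_\gamma\in\Z),
\end{equation}
where the sum is over the strict $\gamma\rhd\la$ with $d(\gamma)=d(\la)$.

The restriction to $S_{n-1}$ of a module $M$ is $e_0M\oplus e_1M$, where $e_iM$ is the generalised $i$-eigenspace of $L$. The functor $e_0$ lowers $d$ by one and $e_1$ raises it by one. We also apply $e_i$ to linear combinations of Brauer characters.

\begin{theorem}[{\cite[Chapters 5 and 11]{Kl}}]\label{thm:Kl}
Let $\nu$ be strict and $\eps=\eps_i(\nu)$. If $\eps=0$ then $e_iD^\nu=0$. If $\eps>0$, the following hold.
\begin{enumerate}
\item Let $\kappa$ be obtained by removing the good node of residue $i$. Then $D^\kappa$ has multiplicity $\eps$ in $e_iD^\nu$, and $\eps_i(\kappa)=\eps-1$. If $\eps=1$, then $e_iD^\nu\cong D^\kappa$.
\item The algebra $\End_{S_{n-1}}(e_iD^\nu)$ has dimension $\eps$.
\item We have $e_i^{\eps}\phi^\nu=\eps!\,\phi^{\nu'}$, where $\nu'$ is obtained by removing all normal nodes of residue $i$.
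\item If a strict partition $\kappa$ is obtained by removing one normal node of residue $i$, then $D^\kappa$ is a composition factor of $e_iD^\nu$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:Kl}
Let $\nu$ be a strict partition of $n$.
\begin{enumerate}
\item A monic polynomial of degree $m(\nu)$ in $L^2$ annihilates $D^\nu$.
\item With $k=\ell(\nu)$, the module $D^{\rho_k}$ is a composition factor of a restriction of $D^\nu$.
\item Suppose that $D^\kappa$ is a simple $FS_{n+1}$-module whose restriction has $c$ composition factors, all isomorphic to $D^\nu$. Then for some $i$ we have
\[
\eps_i(\kappa)=c,\quad\eps_{1-i}(\kappa)=0,\quad\eps_i(\nu)=c-1,\quad\eps_{1-i}(\nu)\le2 .
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem \ref{thm:Kl}(2), the nilpotent endomorphism $L-i$ of $e_iD^\nu$ has vanishing $\eps_i(\nu)$th power. Moreover $(L-i)^2=L^2-i$.

(2) If $\nu\ne\rho_k$, let $r$ be minimal with $\nu_r-\nu_{r+1}\ge2$. Then $\sigma_1=\dots=\sigma_r$, so the removable node in row $r$ is normal. Removing it leaves a strict partition with $k$ parts. Now use Theorem \ref{thm:Kl}(4) and induction.

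(3) The modules $e_0D^\kappa$ and $e_1D^\kappa$ lie in different blocks, so only one of them is non-zero. The three equalities follow from Theorem \ref{thm:Kl}(1). The inequality holds because the sign sequences of $\kappa$ and $\nu$ differ in only one place.
\end{proof}

Fix $\tau=(1,2)$, and write $V^\tau$ for the conjugate of an $FA_n$-module $V$. The restriction $D^\la\down_{A_n}$ is either simple, or of the form $W\oplus W^\tau$ with $W\not\cong W^\tau$ simple. In the second case we say that $\la$ \emph{splits}. Each simple $FA_n$-module arises from a unique $\la$.

\begin{theorem}[{\cite{Ben}}]\label{thm:Ben}
A strict partition splits if and only if each of its pairs has gap $1$ or $2$ and has sum not congruent to $2$ modulo $4$.
\end{theorem}

In particular, $\beta_n$ splits if and only if $n\not\equiv2\pmod4$.

\begin{theorem}[{\cite{M1}}]\label{thm:Mor}
If a tensor product of two non-trivial simple $FS_n$-modules is simple, then $n=2k$ with $k$ odd, and the product is
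\[
B\otimes D^{(n-2j-1,\,2j+1)}\cong D^{(k-j,\,k-j-1,\,j+1,\,j)}\qquad\text{for some }0\le j<\tfrac{k-1}2 .
\]
\end{theorem}

The label on the right splits. It has at least three normal nodes, because its signs $\sigma_1,\sigma_2,\sigma_3$ are equal.

\subsection{The basic spin module}\label{sec:Cliff}
We recall the Clifford algebra model of $B$; see \cite{Wa,Ben,GK}. Let $y_1,\dots,y_n$ be the standard basis of $F^n$. Let $U$ be the subspace with basis $u_i=y_i+y_n$ for $i<n$, equipped with the quadratic form $\sum c_iy_i\mapsto\sum_{i<j}c_ic_j$. In its Clifford algebra we have
\[
u_i^2=1,\qquad u_iu_j+u_ju_i=1\quad(i\ne j).
\]
The assignment $(i,j)\mapsto y_i+y_j$ maps $S_n$ to the group of units, and conjugation induces the permutation action on $U$.

Put $\omega=u_1+\dots+u_{n-1}$. For $n$ odd, let $\mathcal C$ be the Clifford algebra and let $N=n-1$. For $n$ even, let $\mathcal C$ be its quotient by the central element $\omega-n/2$, and let $N=n-2$. Then $\mathcal C=\End_F(B)$, and the ordered products $u_I$ for $I\subseteq\{1,\dots,N\}$ form a basis.

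Suppose that $n\not\equiv2\pmod4$, so that $B\down_{A_n}=E\oplus E^\tau$. Let $z=\sum_{i<j\le N}u_iu_j$. For $r\le N$, the commutator of $u_iu_j$ with $u_r$ is $u_r$ if $r\in\{i,j\}$, and is $u_i+u_j$ otherwise. As $N$ is even, and $u_1,\dots,u_N$ span the image of $U$ in $\mathcal C$, we get
\begin{equation}\label{eq:z}
zu=u(z+1)\qquad\text{for all }u\in U .
\end{equation}
Thus $z$ commutes with $A_n$, and it acts on $E$ and $E^\tau$ by scalars that differ by 1.

\begin{lem}\label{lem:halves}
Let $n\not\equiv2\pmod 4$. The Brauer characters of $E$ and $E^\tau$ agree on every element of odd order with at least three cycles (counting fixed points).
\end{lem}

\begin{proof}
Two of the cycles have lengths congruent modulo 4. Let $u$ be the sum of the $y_i$ over these two cycles. Their total length is $2$ modulo $4$, so $u^2=1$. The element $u$ commutes with the given permutation, and it interchanges $E$ and $E^\tau$ by \eqref{eq:z}.
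\end{proof}

\section{Schur $P$-functions as 2-projective characters}

The 2-regular classes of $S_n$ are labelled by the partitions $\al$ into odd parts. We identify class functions with symmetric functions in the usual way. For strict $\mu$, the function $P_\mu$ is a polynomial in the odd power sums, and it equals $[\mu]$ plus an integral combination of the $[\gamma]$ with $\gamma\lhd\mu$; see \cite[III.8]{Mac}. It is therefore a virtual 2-projective character. Its extreme cases are $P_{\rho_k}=[\rho_k]$ and $P_{(n)}=\hook$.

Define integers $X^\mu(\al)$ by $p_\al=\sum_\mu X^\mu(\al)P_\mu$. The $X^\mu$ form a basis of the functions on 2-regular classes, and every such function $\psi$ satisfies
\begin{equation}\label{eq:dual}
\psi=\sum_\mu\gen{P_\mu,\psi}X^\mu .
\end{equation}
Using the Jacobi symbol, we set
\[
\zeta(\al)=\prod_j\Bigl(\frac2{\al_j}\Bigr)\sqrt2,\qquad \zeta_\mu=\zeta\, X^\mu .
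\]
By Schur's character formula (see \cite{St}), $\zeta_\mu$ is a positive multiple of the 2-modular reduction of a spin character labelled by $\mu$. In particular, by \cite{Ben},
\begin{equation}\label{eq:B}
\phi^{\beta_n}=\zeta/\sqrt2\quad(n\text{ odd}),\qquad \phi^{\beta_n}=\zeta/2\quad(n\text{ even}).
\end{equation}
By the theorem of Bessenrodt and Olsson \cite{BO}, the function $\zeta_\mu$ belongs to the block
\[
d^*(\mu)=\#\{j\mid\mu_j\equiv1\bmod4\}-\#\{j\mid\mu_j\equiv3\bmod4\}.
\]

\subsection{Blocks of a product}
Multiplying \eqref{eq:dual} by \eqref{eq:B} gives the following.

\begin{prop}\label{prop:block}
Up to a positive factor depending only on $n$, the part of $B\otimes D^\la$ in the block $d$ has Brauer character
\[
\sum_{d^*(\mu)=d}\gen{P_\mu,\phi^\la}\,\zeta_\mu .
\]
In particular, this part is non-zero if $\gen{P_\mu,\phi^\la}\ne0$ for some $\mu$ with $d^*(\mu)=d$.
\end{prop}

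We need only three of the coefficients.

\begin{lem}\label{lem:local}
Let $\la$ and $\mu$ be strict partitions of $n$.
\begin{enumerate}
\item We have $\gen{P_\la,\phi^\la}=1$.
\item Let $\ell(\la)=3$, let $j\in\{1,2\}$, and let $\la_j-\la_{j+1}$ be odd. If $\mu$ is obtained from $\la$ by moving a node from row $j+1$ to row $j$, then $\gen{P_\mu,\phi^\la}=1$.
\item Let $\ell(\la)=3$, and let $\la_1-\la_2$ and $\la_2-\la_3$ be odd and at least $3$. If $\mu=\la+(1,0,-1)$, then $\gen{P_\mu,\phi^\la}=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:tri}. In (2) and (3), each $\gamma$ with $\la\lhd\gamma\unlhd\mu$ is obtained from $\la$ by moving one node between two rows of equal sign. So $d(\gamma)\ne d(\la)$ by \eqref{eq:d}, and \eqref{eq:tri} gives $\gen{P_\mu,\phi^\la}=\gen{P_\mu,[\la]}$. In three variables we have
\[
P_\mu=(x_1+x_2)(x_1+x_3)(x_2+x_3)\,s_{\mu-(2,1,0)}=s_{(2,1)}\,s_{\mu-(2,1,0)} .
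\]
By the Littlewood--Richardson rule, the coefficient of $s_\la$ is 1 in case (2) and 2 in case (3).
\end{proof}

\subsection{Powers of 2}
For a non-zero function $\psi$ on the 2-regular classes with values in $\Q(\sqrt2)$, we define
\[
r(\psi)=\max_\al\bigl(\ell(\al)-2\,v(\psi(\al))\bigr),
\]
where $v(2)=1$ and $v(0)=\infty$. Theorem C is the statement that $r(\phi^\nu)\ge a(\nu)$.

\begin{lem}\label{lem:r}
If $e_i^k\psi\ne0$, then $r(e_i^k\psi/k!)\le r(\psi)$, and the inequality is strict if $k$ is odd.
\end{lem}

\begin{proof}
Let $R=\Z_{(2)}[\sqrt2]$. The value of a projective character is divisible by the 2-part of the centraliser order. Hence $P_\mu\in\Z_{(2)}[p_1,p_3,\dots]$. By \eqref{eq:dual}, a function therefore has all its values in $R$ if and only if it lies in $\sum RX^\mu$. It follows that $r(\psi)$ is the least integer $r$ with $\sqrt2^{\,r}\psi\in\sum R\zeta_\mu$.

Regard a strict partition as a set of beads on the positive integers. A \emph{move} takes a bead from a position $c$ to the empty position $c-1$; a bead that reaches 0 is discarded. We call this an \emph{$i$-move} if $c\equiv2i$ or $2i+1\pmod4$. A 0-move lowers $d^*$ by one and a 1-move raises it by one. The Pieri rule for $p_1P_\kappa$ shows that $X^\mu$ restricts to the sum of the $X^\kappa$ with $\kappa$ obtained from $\mu$ by one move. Also $\zeta$ restricts to $\sqrt2\,\zeta$. Separating blocks, we obtain
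\[
e_i\zeta_\mu=\sqrt2\sum\zeta_\kappa ,
\]
where $\kappa$ runs over the results of one $i$-move.

The $i$-moves take place inside the disjoint windows $\{c-1,c,c+1\}$ with $c\equiv2i\pmod4$. Each window admits at most two successive $i$-moves, and their order is then forced. So if $\kappa$ is reached from $\mu$ by $k$ such moves, this can be done in exactly $k!/2^q$ ways, where $q\le\lfloor k/2\rfloor$ is the number of windows used twice. The coefficient of $\zeta_\kappa$ in $e_i^k\zeta_\mu/k!$ is then $\sqrt2^{\,k-2q}$. This lies in $R$, and in $\sqrt2R$ if $k$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem C]
Both sides are zero for $n=0$. For $n>0$, choose $i$ with $\eps_i(\nu)>0$ and remove all normal nodes of residue $i$ to obtain $\nu'$. By Theorem \ref{thm:Kl}(3), Lemma \ref{lem:r} and Lemma \ref{lem:walk}(2),
\[
r(\phi^\nu)-r(\phi^{\nu'})\ge a(\nu)-a(\nu').
\]
The result follows by induction.
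\end{proof}

\begin{cor}\label{cor:five}
We have $r(\phi^\nu)\ge5$ if $\nu=(b+3,b)$ or $(b+4,b)$ with $b\ge2$, and if $\nu=(b+3,b,1)$ with $b\ge4$ even.
\end{cor}

\begin{proof}
Removing all normal nodes of one residue gives the steps
\[
(b+3,b,1)\to(b+2,b-1),\qquad(b+4,b)\to(b+3,b),\qquad(b+3,b)\to(b+2,b-1).
\]
So each $\nu$ reduces to $(5,2)$, and $r$ does not increase along the way. As $\dim D^{(5,2)}=14$, the identity class gives $r(\phi^{(5,2)})\ge7-2$.
\end{proof}

\subsection{The hook character}
On a 2-regular class $\al$, the value of $\hook$ is $2^{\ell(\al)-1}$; see \cite[Section 4.2]{BB}. The permutation character on all subsets has value $2^{\ell(\al)}$. By \eqref{eq:B}, both are proportional to the Brauer character of $B\otimes B$. Hence all composition factors of $B\otimes B$, and of the reduction of any hook character, have labels with at most two parts.

\begin{prop}\label{prop:rows}
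Let $D^\nu$ be a composition factor of $B\otimes D^\la$.
\begin{enumerate}
\item We have $\ell(\nu)\le2\ell(\la)$.
\item If $\la$ splits, then $\ell(\nu)\le\ell(\la)$. If moreover $\ell(\la)=3$, then $\nu_3\le1$.
\end{enumerate}
Furthermore, a virtual Brauer character supported on the classes with at most two cycles involves only those $\phi^\kappa$ with $\ell(\kappa)\le4$.
\end{prop}

\begin{proof}
By \eqref{eq:B}, every composition factor of the restriction of $B$ to a Young subgroup is the outer product of the basic spin modules of its factors.

(1) The module $D^\nu$ is a composition factor of $B\otimes M^\la$, and so of $\ind(B_{\la_1}\boxtimes B_{\la_2}\boxtimes\cdots)$. Each $B_k$ is a composition factor of $M^{\beta_k}$. So $D^\nu$ occurs in some $M^\gamma$ with $\ell(\gamma)\le2\ell(\la)$.

(2) The pairs of $\la$ are $\beta_{k_1},\dots,\beta_{k_s}$, where the $k_j$ are their sums. Let $M=\ind(B_{k_1}\boxtimes\dots\boxtimes B_{k_s})$. By \eqref{eq:tri} and the Littlewood--Richardson rule, the Brauer character of $M$ is $[\la]$ plus a combination of the $[\gamma]$ with $\gamma\rhd\la$. So $D^\la$ is a composition factor of $M$, and $D^\nu$ is one of
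\[
\ind\bigl((B_{k_1}\otimes B_{k_1})\boxtimes\dots\boxtimes(B_{k_s}\otimes B_{k_s})\bigr).
\]
Hence $D^\nu$ occurs in some $M^\gamma$, where $\gamma$ is obtained by cutting each $k_j$ into at most two parts. If $\ell(\la)$ is odd then $k_s=1$, by Theorem \ref{thm:Ben}. Both assertions follow.

Finally, such a virtual character is a linear combination of the functions $p_n$ and $p_ap_b$. Each $p_a$ is an alternating sum of hook characters. So only composition factors of modules $M^\gamma$ with $\ell(\gamma)\le4$ are involved.
\end{proof}

\section{Staircases and the Jucys--Murphy element}

For $J\subseteq\{1,\dots,n\}$, let $K_c(J)$ be the sum of all $c$-cycles supported in $J$. We write $K_c(k)$ for $K_c(\{1,\dots,k\})$.

\begin{lem}\label{lem:stair}
For $k\ge3$, the element $K_{2k-1}(2k-1)$ does not act on $D^{\rho_k}$ as a scalar. The element $K_5(7)$ does not act on $D^{\rho_4}$ as a scalar.
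\end{lem}

\begin{proof}
The character $[\rho_k]$ has 2-defect zero, so $D^{\rho_k}$ is the reduction of any $\Z_2$-lattice $\Gamma$ affording it. Consider the class whose cycle lengths are the principal hook lengths $2k-1,2k-5,\dots$ of $\rho_k$. By the Murnaghan--Nakayama rule, $[\rho_k]$ has value $\pm1$ on it. Its class sum therefore acts on $\Gamma$, up to sign, by the product of the non-principal hook lengths, which is odd. Sorting the elements of the class by the support $J$ of their longest cycle shows that this class sum lies in the ideal generated by the conjugate elements $K_{2k-1}(J)$, $|J|=2k-1$. Hence $Z=K_{2k-1}(2k-1)$ is non-zero on $D^{\rho_k}$.

The restriction of $[\rho_k]$ to $S_{2k-1}$ contains $[k,k-1]$. This is not a hook, so $Z$ annihilates it. Thus $Z$ is also singular on $D^{\rho_k}$, which proves the first claim.

Now let $k=4$, and let $b$ be the block idempotent of $\Z_2S_7$ with $d=-1$. The constituents of $b\Gamma$ are listed below, with the scalars by which the two class sums act:
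\[
\begin{array}{c|ccc}
&[4,3]&[2^3,1]&[4,1^3]\\\hline
K_5(7)&-36&-36&0\\
Z&0&0&-36
\end{array}
\]
Also $Z$ annihilates $(1-b)\Gamma$, which has no hook constituent. Hence $bK_5(7)=Z$ on $D^{\rho_4}$, and this operator is non-zero and nilpotent. So $K_5(7)$ is not a scalar.
\end{proof}

We now filter $\mathcal C$ by degree in the $u_i$. Let $\Lambda=F[u_1,\dots,u_{n-1}]/(u_1^2,\dots,u_{n-1}^2)$. The associated graded algebra of $\mathcal C$ is $\Lambda$ for $n$ odd, and $\Lambda/(\omega)$ for $n$ even. Note that $\omega^2=0$ in $\Lambda$. So in both cases, an element of $\Lambda$ that vanishes in the graded algebra is annihilated by $\omega$.

On $B\otimes D^\la$, the element $L$ acts as $\sum u_i\otimes(i,n)\in\mathcal C\otimes\End_F(D^\la)$. Let $\xi$ be the same expression in $\Lambda\otimes\End_F(D^\la)$. The products of the transpositions $(i,n)$, $i\in I$, taken in all orders, are exactly the full cycles on $I\cup\{n\}$. Therefore
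\begin{equation}\label{eq:xi}
\xi^{k}=\sum_{|I|=k}u_I\otimes K_{k+1}(I\cup\{n\}).
\end{equation}
We write $\omega_h=\sum_{|I|=h}u_I\in\Lambda$, so that $\omega_1=\omega$.

\begin{lem}\label{lem:symbol}
Let $h\ge1$ and $k+h\le n-1$. If $\omega_h\xi^k=0$, then $K_{k+1}(k+h)$ acts on $D^\la$ as a scalar.
\end{lem}

\begin{proof}
Let $J\subseteq\{1,\dots,n-1\}$ have size $k+h$. By \eqref{eq:xi}, the coefficient of $u_J$ in $\omega_h\xi^k$ is $K_{k+1}(J\cup\{n\})-K_{k+1}(J)$. Conjugating, we see that $K_{k+1}(J)=K_{k+1}(J\cup\{j\})$ on $D^\la$ for every subset $J$ of size $k+h$ and every $j\notin J$. So the operator $K_{k+1}(J)$ is unchanged when one element of $J$ is replaced. It is thus independent of $J$, and commutes with $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\ell=\ell(\la)$; we may assume that $\ell\ge2$, and then $2\ell-1\le n-1$. If the claim fails, a monic polynomial of degree $\ell-1$ in $L^2$ annihilates $B\otimes D^\la$. Its term of filtration degree $2\ell-2$ gives $\omega\xi^{2\ell-2}=0$. By Lemma \ref{lem:symbol}, $K_{2\ell-1}(2\ell-1)$ is a scalar on $D^\la$. For $\ell\ge3$ this contradicts Corollary \ref{cor:Kl}(2) and Lemma \ref{lem:stair}.

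Let $\ell=2$. The element $K_3(3)$ acts as 1 on $D^{(2,1)}$ and as 0 on $D^{(3)}$. The first is a composition factor of $D^\la\down_{S_3}$ by Corollary \ref{cor:Kl}(2), so it is enough to find the second. As $\la\ne\beta_n$, the gap of $\la$ is at least 3. If the gap is odd, remove the node in row 2; if it is even, remove the node in row 1. This node is normal, and the gap stays at least 3. Repeating this, we reach a one-part partition of size at least 3. Theorem \ref{thm:Kl}(4) completes the proof.
\end{proof}

When both factors split, we need a version of this bound for a single summand.

\begin{prop}\label{prop:half}
Let $n\not\equiv2\pmod4$. Suppose that $\ell(\la)\ge4$ and $D^\la\down_{A_n}=W\oplus W^\tau$. Then the minimal polynomial of $L^2$ on $E\otimes W$ has degree at least $3$.
\end{prop}

\begin{proof}
Suppose that $f(L^2)$ annihilates $E\otimes W$, with $f$ monic of degree 2. As $\tau$ commutes with $L$, it also annihilates $E^\tau\otimes W^\tau$. Let $c$ be the scalar by which $z$ acts on $E$, and let $p$ be the projection onto $W^\tau$ along $W$. Then
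\[
\pi=(z+c+1)\otimes1+1\otimes p
\]
is the projection of $B\otimes D^\la$ onto $(E\otimes W)\oplus(E^\tau\otimes W^\tau)$ along the other two summands. Hence $\pi f(L^2)=0$.

The term of filtration degree 6 gives $\omega\bar z\,\xi^4=0$, where $\bar z=\sum_{i<j\le N}u_iu_j\in\Lambda$. For $n$ odd we have $\bar z=\omega_2$, and for $n$ even we have $\bar z=\omega_2+\omega u_{n-1}$. In both cases $\omega\bar z=\omega\omega_2=\omega_3$. Since $n\ge10$, Lemma \ref{lem:symbol} shows that $K_5(7)$ is a scalar on $D^\la$. By Corollary \ref{cor:Kl}(2), $D^{\rho_4}$ is a composition factor of a restriction of $D^\la$. This contradicts Lemma \ref{lem:stair}.
\end{proof}

\section{Reducing the product: Split partitions}

In this section and the next we make the following assumptions, and aim for a contradiction. We let $n\ge6$, and we let $E\subseteq B\down_{A_n}$ and $W\subseteq D^\la\down_{A_n}$ be simple submodules, with $\la\ne(n)$. We assume that $V=E\otimes W$ is simple.

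Let $\nu$ be the strict partition with $V\subseteq D^\nu\down_{A_n}$. Then $D^\nu$ is a composition factor of $B\otimes D^\la$. We write $\ell=\ell(\la)$.

\begin{lem}\label{lem:four}
If $n\not\equiv2\pmod4$, then $a(\nu)\le r(\phi^\nu)\le4$.
\end{lem}

\begin{proof}
The first inequality is Theorem C. Classes with at most two cycles contribute at most 2 to $r(\phi^\nu)$. On any other 2-regular class $\al$, Lemma \ref{lem:halves} and \eqref{eq:B} show that the Brauer character of $E$ has value $\pm2^{\lfloor(\ell(\al)-1)/2\rfloor-1}$. Now $\phi^\nu$ is the Brauer character of $V$ or of $V\oplus V^\tau$. Hence $v(\phi^\nu(\al))\ge\ell(\al)/2-2$.
\end{proof}

\begin{lem}\label{lem:ell}
Suppose that $\la\ne\beta_n$, and that $(B\otimes D^\la)\down_{A_n}$ is a direct sum of copies of $V$ and $V^\tau$. Then $\ell\le m(\nu)\le\lceil\ell(\nu)/2\rceil$.
\end{lem}

\begin{proof}
As $L^2\in FA_n$, the polynomial in Corollary \ref{cor:Kl}(1) annihilates $V$ and $V^\tau$, and hence $B\otimes D^\la$. Now apply Theorem D and Lemma \ref{lem:walk}(1).
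\end{proof}

\begin{prop}\label{prop:split}
The partition $\la$ does not split.
\end{prop}

\begin{proof}
Suppose that it does. Then $\ell\ge2$, and $\ell(\nu)\le\ell$ by Proposition \ref{prop:rows}(2). So the conclusion of Lemma \ref{lem:ell} is false.

If $n\equiv2\pmod4$, then $\la\ne\beta_n$ and $(B\otimes D^\la)\down_{A_n}=V\oplus V^\tau$, which is a contradiction. So let $n\not\equiv2\pmod4$. With $V'=E^\tau\otimes W$, we have
\[
(B\otimes D^\la)\down_{A_n}=V\oplus V^\tau\oplus V'\oplus(V')^\tau .
\]

\smallskip\noindent\emph{Case 1: $\ell(\nu)\ge5$.}
By Lemma \ref{lem:halves}, the Brauer characters of $\ind V$ and $\ind V'$ differ only on classes with at most two cycles. By the last part of Proposition \ref{prop:rows}, $D^\nu$ has the same multiplicity in both modules. Hence $V'$ has a composition factor $V$ or $V^\tau$. As $\dim V'=\dim V$, it is isomorphic to one of these. Since $\ell\ge5$, Lemma \ref{lem:ell} applies, and this is a contradiction.

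\smallskip\noindent\emph{Case 2: $\ell(\nu)\le4$ and $\ell\ge4$.}
Here $m(\nu)\le2$. So Corollary \ref{cor:Kl}(1) contradicts Proposition \ref{prop:half}.

\smallskip\noindent\emph{Case 3: $\ell\le3$.}
By Theorem \ref{thm:Ben}, $\la$ is $\beta_n$, or $\beta_{n-1}$ followed by a part 1. By Proposition \ref{prop:rows}(2) we have $\nu_3\le1$, with equality only if $\ell=3$.

If $\nu_1-\nu_2\le2$, then $\nu=\beta_n$ or $\nu=\la$. Thus $\dim V$ equals $\dim E$ or $\dim W$, which is impossible.

Otherwise, Lemma \ref{lem:four} shows that $\nu$ is $(b+3,b)$, $(b+4,b)$ or $(b+3,b,1)$. As $n\ge7$, we have $b\ge2$. In the last case $n=2b+4$ is divisible by 4, so $b$ is even. Now Corollary \ref{cor:five} contradicts Lemma \ref{lem:four}, unless $\nu=(5,2,1)$ and $\la=(4,3,1)$. But then $\dim V=4\cdot20$, whereas $\dim D^\nu=64$.
\end{proof}

\section{Reducing the product: Non-split partitions}

We keep the assumptions of the previous section, and now know that $\la$ does not split.

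Suppose first that $n\equiv2\pmod4$. Then $V=(B\otimes D^\la)\down_{A_n}$, so $B\otimes D^\la=D^\nu$ is simple. By Theorem \ref{thm:Mor}, $\nu$ splits, so that $V$ is not simple. Hence $n\not\equiv2\pmod4$.

Now $B\otimes D^\la\cong\ind V$, and this is not simple by Theorem \ref{thm:Mor}. Therefore $\nu$ does not split, and
\begin{equation}\label{eq:hom}
\phi^{\beta_n}\phi^\la=2\phi^\nu .
\end{equation}
Since $\beta_n$ splits, we have $\la\ne\beta_n$. Lemmas \ref{lem:four} and \ref{lem:ell}, Proposition \ref{prop:block} and Lemma \ref{lem:local}(1) give
\begin{equation}\label{eq:constraints}
a(\nu)\le4,\qquad 2\le\ell\le m(\nu)\le\lceil\ell(\nu)/2\rceil,\qquad d^*(\la)=d(\nu).
\end{equation}
We note that $a(\nu)\equiv n\pmod2$. As $\nu$ does not split, some pair of $\nu$ has gap at least 2.

\begin{prop}\label{prop:odd}
The integer $n$ is not odd.
\end{prop}

\begin{proof}
Suppose that $n$ is odd. Then $a(\nu)\le3$, so $\nu$ has at most two pairs. By \eqref{eq:constraints}, $\ell=m(\nu)=2$.

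The partition $\la^+=(\la_1+1,\la_2)$ has an even gap. Its only normal node is therefore in row 1, and $D^{\la^+}$ restricts to $D^\la$. By \eqref{eq:B} and \eqref{eq:hom}, the module $M=B_{n+1}\otimes D^{\la^+}$ restricts to a module with Brauer character $2\phi^\nu$.

If $M$ is reducible, Corollary \ref{cor:Kl}(3) with $c=1$ gives $m(\nu)\le1$, a contradiction. If $M$ is simple, the same corollary with $c=2$ shows that its label has exactly two normal nodes. But the labels in Theorem \ref{thm:Mor} have at least three.
\end{proof}

So $4$ divides $n$. Since $a(\nu)\le4$, the partition $\nu$ has at most three pairs, and $\ell\le3$.

\begin{prop}\label{prop:two}
We have $\ell\ne2$.
\end{prop}

\begin{proof}
Suppose that $\ell=2$. As $\la_1+\la_2\equiv0\pmod4$, we have $d(\nu)=d^*(\la)=0$. By Proposition \ref{prop:rows}(1), $\ell(\nu)\le4$, so $t_4(\nu)=0$ by \eqref{eq:d}. Since $m(\nu)\ge2$, the first four signs of $\nu$ must be $(+,-,-,+)$ or $(-,+,+,-)$, and $\nu_3>0$.

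Thus one pair of $\nu$ has two odd entries and the other has two even entries. As $a(\nu)\le4$, both gaps equal 2. The sums of these pairs are then $0$ and $2$ modulo 4, so $n\equiv2\pmod4$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:three}
We have $\ell\ne3$.
\end{prop}

\begin{proof}
Suppose that $\ell=3$. Then $m(\nu)=3$, and $\nu$ has three pairs, with gaps $2,1,1$ in some order. As $\nu$ does not split, the pair with gap 2 has sum $2$ modulo $4$. Its entries are therefore even, and its signs are $(-,+)$. As $4\mid n$, the other two pairs have sums that are congruent modulo 4, so their four signs are equal. This leaves two possibilities.
\begin{enumerate}
\item[(a)] The four signs are $-$. Then $d(\nu)=-2$ and $\eps_1(\nu)\ge4$.
\item[(b)] The four signs are $+$. Then $d(\nu)=2$, $\eps_0(\nu)\le4$ and $\eps_1(\nu)\le1$. As $m(\nu)=3$, we have $\eps_1(\nu)=1$.
\end{enumerate}
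Since $d^*(\la)=d(\nu)$, the parts of $\la$ are congruent modulo 4, in some order, to $2,3,3$ in case (a) and to $1,1,2$ in case (b).

Suppose that $\la_j-\la_{j+1}\equiv1\pmod4$ for some $j\in\{1,2\}$. The other difference of consecutive parts is then $0$ or $3$ modulo $4$. So moving a node from row $j+1$ to row $j$ gives a strict partition $\mu$, and $d^*(\mu)\ne d^*(\la)$. By Lemma \ref{lem:local}(2) and Proposition \ref{prop:block}, $B\otimes D^\la$ meets two blocks, contrary to \eqref{eq:hom}. Hence, modulo 4,
\[
\la\equiv(2,3,3)\ \text{ in case (a)},\qquad\la\equiv(1,1,2)\ \text{ in case (b)}.
\]

In case (a), all parts of $\la^+=\la+(1,0,0)$ are odd. Its only normal node is in row 1, so $D^{\la^+}$ restricts to $D^\la$. By \eqref{eq:B} and \eqref{eq:hom}, the restriction of $B_{n+1}\otimes D^{\la^+}$ has Brauer character $4\phi^\nu$. Corollary \ref{cor:Kl}(3), applied to any composition factor, gives $\eps_1(\nu)\le3$. This is a contradiction.

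In case (b), the signs of $\la$ are $(+,-,-)$. Hence $D^\la\down_{S_{n-1}}=D^\gamma\oplus D^\kappa$, where
\[
\gamma=\la-(1,0,0)\equiv(0,1,2),\qquad\kappa=\la-(0,0,1)\equiv(1,1,1).
\]
We have $d^*(\kappa)=3$. By Lemma \ref{lem:local},
\[
\gen{P_\kappa,\phi^\gamma}=2,\qquad\gen{P_\kappa,\phi^\kappa}=1 .
\]
By Proposition \ref{prop:block}, the parts of $B_{n-1}\otimes D^\gamma$ and $B_{n-1}\otimes D^\kappa$ in the block 3 are therefore both non-zero, and they have different Brauer characters. By \eqref{eq:B} and \eqref{eq:hom}, these two characters add up to $2e_1\phi^\nu$. But $e_1\phi^\nu$ is irreducible, because $\eps_1(\nu)=1$. So both characters equal $e_1\phi^\nu$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $n\ge6$, Propositions \ref{prop:split}, \ref{prop:odd}, \ref{prop:two} and \ref{prop:three} show that $E\otimes W$ is never simple. The simple modules of $A_5\cong{\rm SL}_2(4)$ are $F$, $E$, $E^\tau$ and $E\otimes E^\tau$, of dimensions $1,2,2,4$. A simple product must have dimension 4, and $E\otimes E$ is reducible.
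\end{proof}

\begin{proof}[Proof of Corollary B]
The main theorem of \cite{M3} states the following in characteristic 2. If a product of two non-trivial simple $FA_n$-modules is simple, and neither factor is basic spin, then $n$ is odd, one factor is $D^{(n-1,1)}\down_{A_n}$, and the other is a summand of $D^\la\down_{A_n}$ for a split partition $\la$ with exactly one normal node. Conversely, all these products are simple.

A strict partition has exactly one normal node if and only if all its parts have the same parity. For $n$ odd, Theorem \ref{thm:Ben} shows that the split partitions with this property are those displayed in the corollary. Theorem A supplies the products with a basic spin factor.
\end{proof}

\begin{rem}{\rm
Theorems C and D are both sharp. Equality $r(\phi^\nu)=a(\nu)$ holds for $\nu=\beta_n$ and for $\nu=(n)$. For each product in Theorem \ref{thm:Mor}, the label of the product has $m(\nu)=2$, and the second factor has two parts.
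}\end{rem}

\end{document}
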